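\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tX}{\widetilde{X}}

\title[The length of $\caD\frac1f$]{On the length of $\caD\frac{1}{f}$
for a quasi-homogeneous isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quasi-homogeneous polynomial $f$ in at least three variables with an
isolated singularity, Bitoun and Schedler showed that the $\caD$-module
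generated by $1/f$ modulo polynomials has length $1+g$, where $g$ is the
reduced genus. We give a short proof by direct computation in the Weyl
algebra, using the Euler operator and the Koszul relations among the partial
derivatives of $f$. It needs no Hodge theory, no topology and no theorem
about $\caD$-modules. The same computation determines
$\caD f^\lambda/\caD f^{\lambda+1}$ for every complex number $\lambda$, and
shows that this quotient is nonzero at each root of the $b$-function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The module $\caD\frac1f$ and the reduced genus}

Let $R=\bC[x_1,\dots,x_n]$ with $n\geq3$, and let
$\caD=R\langle\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra. We
grade $R$ by giving $x_i$ a positive integer weight $w_i$, and put
$w=\sum_iw_i$. We fix $f\in R$, homogeneous of degree $d$ for this grading,
such that $X=\{f=0\}$ has an isolated singularity at the origin.

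Our subject is the submodule $\caD\frac1f/R$ of the local cohomology module
$H^1_f(R)=R[\frac1f]/R$. Its length is governed by the following invariant.

\begin{definition}\label{d:genus}
Let $\rho:\tX\to X$ be a resolution of singularities such that the reduced
fiber $Y=\rho^{-1}(0)_{\mathrm{red}}$ is a normal crossings divisor. The
\emph{reduced genus} of the singularity is $g=\dim H^{n-2}(Y,\cO_Y)$.
\end{definition}

The purpose of this note is to give an elementary proof of the main theorem
of Bitoun and Schedler, \cite[Theorem 2.1]{BS}.

\begin{theorem}\label{t:main}
The left $\caD$-module $\caD\frac1f/R$ has length $1+g$.
\end{theorem}

The proof is in Section \ref{s:main}, and it exhibits the composition
factors. The fractions $h/f$ with $h$ homogeneous of degree greater than
$d-w$ generate a simple submodule. The quotient is $\delta\otimes R_{d-w}$,
where $\delta$ is the simple module supported at the origin. Finally,
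$\dim R_{d-w}=g$ for every $\rho$ as in Definition \ref{d:genus}.

\begin{remark}
Definition \ref{d:genus} is the form in which the reduced genus is used in
\cite[Lemma 2.5]{BS}; see also \cite[\S2]{MO}. The normal crossings
condition cannot be dropped. For $f=x^2+y^3+z^7$ we have $R_{d-w}=0$, whereas
the exceptional curve of the minimal resolution is a cuspidal curve of
arithmetic genus one.
\end{remark}

\subsection{Other powers of $f$ and the $b$-function}

For $\lambda\in\bC$, let $\caD f^{\lambda+1}\subseteq\caD f^\lambda$ be the
submodules of $R[\frac1f]f^\lambda$ generated by $f\cdot f^\lambda$ and
$f^\lambda$. Replacing $\lambda$ by a variable $s$ gives the module
$B=\caD[s]f^s/\caD[s]f^{s+1}$, on which the minimal polynomial of $s$ is the
$b$-function $b(s)$. Write $f_i=\partial f/\partial x_i$, let
$J=R/(f_1,\dots,f_n)$ be the Jacobi ring, and set
\[
a(\lambda)=-d\lambda-w.
\]
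Two of the lemmas behind Theorem \ref{t:main} hold for any exponent. In
Section \ref{s:lambda} they yield the following statements, which are also
known \cite[Theorem 1.19(1), Corollary 1.20]{BS}, \cite{Sai21}.

\begin{theorem}\label{t:lambda}
For $\lambda\neq-1$, the natural surjection
$B/(s-\lambda)B\to\caD f^\lambda/\caD f^{\lambda+1}$ is an isomorphism, and
both modules are isomorphic to $\delta\otimes J_{a(\lambda)}$. In particular
their length is $\dim J_{a(\lambda)}$.
\end{theorem}

\begin{corollary}\label{c:root}
If $b(\lambda)=0$, then $\caD f^\lambda\neq\caD f^{\lambda+1}$.
\end{corollary}

\begin{remark}
By Steenbrink's theorem \cite{Ste}, the numbers $\dim J_{a(\lambda)}$ are the
dimensions of the graded pieces of the Hodge filtration on the monodromy
eigenspaces in the top cohomology of the Milnor fiber. This converts the
lengths above into their Hodge-theoretic form. It is not used in the proofs.
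\end{remark}

\subsection{Relation to earlier work}

Bitoun and Schedler deduce Theorem \ref{t:main} from structure theorems of
Etingof and Schedler \cite{ES} for a $\caD$-module attached to Hamiltonian
flow. Several other approaches are known, and each also gives information
when $f$ is not quasi-homogeneous. Saito \cite{Sai21,Sai22} computes the
length through the $V$-filtration and the Brieskorn lattice.
Musta\c{t}\u{a} and Olano \cite{MO} obtain the theorem from mixed Hodge
module theory: they use strictness, and the descriptions of the lowest Hodge
pieces of $R[\frac1f]$ and of the intersection cohomology module by
multiplier and adjoint ideals. They also show that the formula fails for
general isolated singularities. Bitoun \cite{Bit} expresses the length by the
pole order filtration on de Rham cohomology, starting from Vilonen's
description \cite{Vil} of the intersection cohomology module. To reach $1+g$
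from there, he uses Karpishpan's comparison of the pole order and Hodge
filtrations \cite{Kar}, together with \cite{MO}.

Our proof is closest to the last two, and its ingredients have the following
origins.
\begin{enumerate}
\item The descending induction with the Euler operator in Lemma
\ref{l:euler} appears in \cite[\S4]{MO}. It is the classical way to bound the
$b$-function of such an $f$; see \cite[\S6.4]{Kas}. The lemma ends with the
usual proof of Kashiwara's equivalence for a point.
\item Lemma \ref{l:pole} is Griffiths' reduction of the order of a pole
\cite{Gri}. For $\lambda=-1$ it comes down to a known linear independence of
de Rham classes \cite[pp.~202--203]{Dim}. The idea of testing membership in a
submodule by exactness of top forms is that of \cite{Vil,Bit}.
\item The vector fields in Lemma \ref{l:sub} are the Hamiltonian fields of
\cite{ES,BS}.
\item Lemma \ref{l:genus} is \cite[Lemma 2.5]{BS}, and we follow its
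reduction to a criterion for extending forms of a given weight (compare
\cite{Fle}). We check that criterion by pulling back along the scaling
action, where \cite{BS} uses convergence of integrals.
\end{enumerate}
What we add is the observation that these computations already make up a
complete proof. The simple submodule is found by hand, and so is the
injectivity that \cite{MO} draws from Hodge modules. Intersection cohomology,
holonomicity and the Riemann--Hilbert correspondence do not enter. We do not
treat the further results of \cite{BS} on the Hamiltonian module and on the
structure of $B$ at $s=-1$.

\subsection{Notations and standard facts}\label{ss:notations}

We put $X^\circ=X\setminus\{0\}$, $\fm=(x_1,\dots,x_n)$,
$\delta=\caD/\caD\fm$ and $a=a(-1)=d-w$. The graded pieces $R_k$ and $J_k$
are zero unless $k$ is a nonnegative integer, and
$R_{>k}=\bigoplus_{l>k}R_l$. Tensor products are over $\bC$. The Euler field
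$E=\sum_iw_ix_i\partial_i$ satisfies
\[
\sum_iw_ix_if_i=d\cdot f,\qquad\quad
\sum_iw_i\partial_ix_i=E+w\quad\text{in }\caD.
\]
The singular locus of $X$ is stable under scaling, so $X^\circ$ is smooth. By
the first identity, the origin is then the only common zero of the $f_i$.
Besides the Nullstellensatz, we use the following classical facts.
\begin{enumerate}
\item[(A)] The $f_i$ form a regular sequence. Hence, if $\sum_ir_if_i=0$ in
$R$, then $r_i=\sum_jc_{ij}f_j$ for some $c_{ij}=-c_{ji}\in R$.
\item[(B)] The hypersurface $X$ is connected and smooth in codimension one,
so $R/(f)$ is a normal domain by Serre's criterion. In particular
$\Gamma(X^\circ,\cO)=R/(f)$.
\item[(C)] For a resolution $\rho:\tX\to X$ one has
$R^1\rho_*\omega_{\tX}=0$ (Grauert--Riemenschneider vanishing \cite{GR}). For
a complete divisor $Y\subset\tX$, the space $H^{n-2}(Y,\cO_Y)$ is dual to
$H^0(Y,\omega_{\tX}(Y)|_Y)$ (Serre duality and adjunction).
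\end{enumerate}
Fact (C) serves only to identify $g$ with $\dim R_a$.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We first show that the length is $1+\dim R_a$, and then that $\dim R_a=g$.
The first step takes three lemmas.

\begin{lemma}\label{l:euler}
The module $\delta$ is simple. Let $Q=\caD u$ be a cyclic module such that
$Eu=d\lambda u$ and $u$ is killed by a power of $\fm$. If
$a(\lambda)\notin\bZ$, then $Q=0$. If $a(\lambda)\in\bZ$, then
$R_{>a(\lambda)}u=0$ and the action of $\caD$ gives an isomorphism
$\delta\otimes(R_{a(\lambda)}u)\to Q$.
\end{lemma}

\begin{proof}
For $h\in R_k$ we have
\[
\sum_iw_i\partial_i(x_ihu)=(E+w)(hu)=(k-a(\lambda))\,hu .
\]
Thus $R_ku\subseteq\caD R_{>k}u$ whenever $k\neq a(\lambda)$. Since $R_ku=0$
for large $k$, descending induction gives $R_ku=0$ for all $k$ if
$a(\lambda)\notin\bZ$, and for all $k>a(\lambda)$ if $a(\lambda)\in\bZ$. In
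the latter case $V=R_{a(\lambda)}u$ is killed by $\fm$, and continuing the
induction down to $k=0$ gives $u\in\caD V$. So we have a surjection
$\delta\otimes V\to Q$ which is injective on $1\otimes V$.

For any vector space $V$, the element $x_i$ acts on
$\delta\otimes V=\bC[\partial_1,\dots,\partial_n]\otimes V$ as minus the
derivative with respect to the variable $\partial_i$. Hence every nonzero
submodule contains a nonzero element of $1\otimes V$. This shows that our
surjection has zero kernel and, taking $V=\bC$, that $\delta$ is simple.
\end{proof}

The next lemma will determine the space $R_{a(\lambda)}u$.

\begin{lemma}\label{l:pole}
Suppose that $a(\lambda)$ is a nonnegative integer and that
$h\in R_{a(\lambda)}$ satisfies
\[
hf^\lambda\in\caD f^{\lambda+1}+\caD R_{>a(\lambda)}f^\lambda .
\]
Then $h\in(f_1,\dots,f_n)$.
\end{lemma}

\begin{proof}
Note that $\lambda<0$. Grade $R[\frac1f]f^\lambda$ by
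$\deg f^\lambda=d\lambda$, so that $hf^\lambda$ has degree $-w$ and
$\partial_i$ lowers degrees by $w_i$. Since $\caD=R+\sum_i\partial_i\caD$,
there is $h'\in(f)+R_{>a(\lambda)}$ such that $(h-h')f^\lambda$ lies in
$\sum_i\partial_i(R[\frac1f]f^\lambda)$. Keeping only the terms of degree
$-w$, we may take $h'$ in $R_{a(\lambda)}$, and then
$h'\in(f)\subseteq(f_1,\dots,f_n)$. After replacing $h$ by $h-h'$, we have
\begin{equation}\label{e:div}
hf^\lambda=\sum_i\partial_i(g_if^\mu),\qquad g_i\in R,\quad
\mu\in\{\lambda,\lambda-1,\lambda-2,\dots\}.
\end{equation}
Choose such an expression with $\mu$ maximal. We may assume that $g_if^\mu$
is homogeneous of degree $w_i-w$.

Modulo $Rf^\mu$, equation \eqref{e:div} reads
$0\equiv\mu(\sum_ig_if_i)f^{\mu-1}$. As $\mu\neq0$, it follows that $f$
divides $\sum_ig_if_i$. Write $\sum_ig_if_i=q\sum_iw_ix_if_i$, where $q\in R$
and $qf^\mu$ has degree $-w$. By (A),
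\[
g_i=w_ix_iq+\sum_jc_{ij}f_j,\qquad c_{ij}=-c_{ji}\in R .
\]
Substitute this into \eqref{e:div}. The terms involving $q$ contribute
$(E+w)(qf^\mu)=0$. Since $\partial_i(f_jf^\mu)$ is symmetric in $i$ and $j$,
the other terms give
\[
hf^\lambda=\sum_jb_jf_jf^\mu,\qquad\text{where }
b_j=\sum_i\partial_i(c_{ij}).
\]
If $\mu=\lambda$, this is the assertion. Otherwise $\mu+1\leq\lambda<0$.
Antisymmetry gives $\sum_j\partial_j(b_j)=0$, so
\[
hf^\lambda=\frac1{\mu+1}\sum_j\partial_j(b_jf^{\mu+1}),
\]
contradicting the maximality of $\mu$.
\end{proof}

For the rest of this section, $u$ denotes the class of $\frac1f$ in
$H^1_f(R)$.

\begin{lemma}\label{l:sub}
Every nonzero $\caD$-submodule $N\subseteq H^1_f(R)$ contains $\fm^ru$ for
some $r$.
\end{lemma}

\begin{proof}
Consider the ideal $I=\{h\in R\mid hu\in N\}$, which contains $f$. A nonzero
element of $N$ is the class of some $h/f^k$ with $k\geq1$ and $h\notin(f)$.
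Multiplying it by $f^{k-1}$ shows that $I\neq(f)$. The vector fields
$\xi_{ij}=f_i\partial_j-f_j\partial_i$ kill $f$, so
$\xi_{ij}(hu)=\xi_{ij}(h)u$, and they preserve $I$.

Let $P\in X^\circ$. The $\xi_{ij}$ span the tangent space $T_PX$. Choose
$h\in I$ such that $h|_X$ has the least order of vanishing at $P$. This order
is finite, because $I\neq(f)$ and $R/(f)$ is a domain. If it were positive,
some $\xi_{ij}$ would lower it. Hence $h(P)\neq0$. So $I$ has no zero other
than possibly the origin, and therefore contains a power of $\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $M=\caD u$ and $L=\caD R_{>a}u$. We have $L\neq0$, since $(f)$ contains
no power of $\fm$. Let $N$ be any nonzero submodule of $M$. By Lemma
\ref{l:sub}, we can apply Lemma \ref{l:euler} to $M/N$ with $\lambda=-1$,
and it gives $L\subseteq N$. In particular $L$ is simple.

Applying Lemma \ref{l:euler} to $M/L$, we get $M/L\cong\delta\otimes V$,
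where $V$ is the image of the map $R_a\to M/L$, $h\mapsto hu$. By Lemma
\ref{l:pole}, the kernel of this map lies in $(f_1,\dots,f_n)$. It is thus
zero, because $\deg f_i=d-w_i>a$. We obtain an exact sequence
\[
0\to L\to M\to\delta\otimes R_a\to0,
\]
so $M$ has length $1+\dim R_a$. Lemma \ref{l:genus} below finishes the proof.
\end{proof}

\begin{lemma}\label{l:genus}
We have $g=\dim R_a$.
\end{lemma}

\begin{proof}
Since $X$ is affine, (C) gives $H^1(\tX,\omega_{\tX})=0$. The exact sequence
$0\to\omega_{\tX}\to\omega_{\tX}(Y)\to\omega_{\tX}(Y)|_Y\to0$ and the duality
in (C) then give
\begin{equation}\label{e:genus}
g=\dim\ \Gamma(\tX,\omega_{\tX}(Y))\big/\Gamma(\tX,\omega_{\tX}).
\end{equation}

The map $\tX\setminus Y\to X^\circ$ is a proper birational morphism of smooth
varieties, so the two have the same regular top forms. On $X^\circ$ there is
the nowhere vanishing form
$\sigma=\rd x_1\wedge\dots\wedge\rd x_n/\rd f$, of weight $w-d=-a$. By (B),
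every regular top form $\alpha$ on $X^\circ$ is a finite sum
$\sum_k\alpha_k$, where $\alpha_k\in(R/(f))_{a+k}\,\sigma$ has weight $k$. We
claim that
\begin{equation}\label{e:claim}
\begin{aligned}
\alpha\in\Gamma(\tX,\omega_{\tX}(Y))&\iff\alpha_k=0\text{ for all }k<0,\\
\alpha\in\Gamma(\tX,\omega_{\tX})&\iff\alpha_k=0\text{ for all }k\leq0.
\end{aligned}
\end{equation}
Granting this, the quotient in \eqref{e:genus} is $(R/(f))_a$, which equals
$R_a$ as $a<d$.

Both directions of the claim come from the scaling map
$\varphi:\bC\times X^\circ\to X$, $\varphi(t,x)=(t^{w_i}x_i)_i$. Writing
$\iota_E$ for contraction with $E$, the identity
$\varphi^*\rd x_i=t^{w_i}(\rd x_i+w_ix_i\,\rd t/t)$ gives
\begin{equation}\label{e:scale}
\varphi^*\alpha=\sum_kt^k\Bigl(\alpha_k+\frac{\rd t}{t}\wedge
\iota_E\alpha_k\Bigr).
\end{equation}

($\Rightarrow$) Since $\rho$ is proper, the rational map
$\psi=\rho^{-1}\circ\varphi$ is a morphism near a general point of $\{t=0\}$.
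There $\psi^{-1}(Y)\subseteq\{t=0\}$, so a local equation $y$ of a branch of
$Y$ pulls back to a power of $t$ times a unit. Hence $\psi^*(\rd y/y)$ is a
constant multiple of $\rd t/t$ plus a holomorphic form. As $Y$ has normal
crossings, $\varphi^*\alpha$ therefore has at most a simple pole along
$\{t=0\}$ when $\alpha$ is a section of $\omega_{\tX}(Y)$. It has no pole
when $\alpha$ is a section of $\omega_{\tX}$. Now the part of
\eqref{e:scale} involving $\rd t$ is
$\rd t\wedge\sum_kt^{k-1}\iota_E\alpha_k$. Moreover $\iota_E$ is injective on
top forms on $X^\circ$, because $E$ has no zero there. This proves both
implications.

($\Leftarrow$) We may assume that $\alpha=\alpha_k\neq0$. Near a general
point of a component of $Y$, take analytic coordinates
$(y,z_1,\dots,z_{n-2})$ with $Y=\{y=0\}$. Up to units, we have
\[
x_i\circ\rho=y^{v_i}\quad(v_i\geq1),\qquad
\rho^*\alpha=y^e\,\rd y\wedge\rd z_1\wedge\dots\wedge\rd z_{n-2}.
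\]
Write $\min_i(v_i/w_i)=p/q$ with $p,q$ positive integers, and substitute
$y=\tau^q$. Then $x_i\circ\rho=\tau^{pw_i}\gamma_i(\tau,z)$, where the
$\gamma_i$ are holomorphic and at least one of them is a unit. By homogeneity
$f(\gamma)=0$, so $\gamma=(\gamma_i)_i$ is a holomorphic map to $X^\circ$,
and $\rho(\tau^q,z)=\varphi(\tau^p,\gamma(\tau,z))$. Pulling back $\alpha$
along the two sides and using \eqref{e:scale}, we find
\[
(\text{unit})\cdot\tau^{q(e+1)}\,\frac{\rd\tau}{\tau}\wedge\rd z_1\wedge\dots
\wedge\rd z_{n-2}
=\tau^{pk}\Bigl(\gamma^*\alpha+p\,\frac{\rd\tau}{\tau}\wedge
\gamma^*\iota_E\alpha\Bigr).
\]
The forms $\gamma^*\alpha$ and $\gamma^*\iota_E\alpha$ are holomorphic, so
$q(e+1)\geq pk$. Thus $e\geq-1$ if $k\geq0$, and $e\geq0$ if $k>0$. This
proves \eqref{e:claim}.
\end{proof}

\section{Proof of Theorem \ref{t:lambda} and Corollary \ref{c:root}}
\label{s:lambda}

For $\lambda\neq-1$ the whole module is supported at the origin, so Lemmas
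\ref{l:euler} and \ref{l:pole} suffice.

\begin{proof}[Proof of Theorem \ref{t:lambda}]
The $\caD$-modules $B/(s-\lambda)B$ and $\caD f^\lambda/\caD f^{\lambda+1}$
are generated by the classes $\tilde u$ of $f^s$ and $u$ of $f^\lambda$. Both
classes satisfy $Ev=d\lambda v$. Since $\partial_if^{s+1}=(s+1)f_if^s$ and
$\lambda\neq-1$, both are killed by $(f_1,\dots,f_n)$, and hence by a power
of $\fm$. So Lemma \ref{l:euler} applies to the two modules.

If $a(\lambda)$ is not a nonnegative integer, they both vanish, as does
$J_{a(\lambda)}$. Otherwise the map between them is obtained by tensoring
$\delta$ with the second of the surjections
\[
J_{a(\lambda)}\to R_{a(\lambda)}\tilde u\to R_{a(\lambda)}u .
\]
The composite is injective by Lemma \ref{l:pole}, so both are bijective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:root}]
The case $\lambda=-1$ is clear, since $\frac1f\notin R$. Let $\lambda\neq-1$
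be a root of $b$. If $\caD f^\lambda=\caD f^{\lambda+1}$, then
$B=(s-\lambda)B$ by Theorem \ref{t:lambda}. The polynomial
$b(s)/(s-\lambda)$ then kills $B$, contradicting the minimality of $b$.
\end{proof}

\end{document}
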